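\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SINR}{\mathrm{SINR}}

\begin{document}
\title{The exact range of validity of Poisson models for shadowed cellular networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The propagation losses seen by a user of a homogeneous cellular network are known to converge weakly to a Poisson process as the logarithmic standard deviation $\sigma$ of log-normal shadowing grows. In the first part of this paper we find the necessary and sufficient condition on the pattern of base stations for this convergence. Under this condition alone, we compute the total variation distance to the Poisson limit up to $o(1)$, uniformly in the number $k$ of observed signals. No deterministic network looks Poisson unless $\log k=o(\sigma e^{2\sigma^2/\beta^2})$, where $\beta$ is the path-loss exponent. In the second part we show that every lattice network attains this doubly exponential range. For its typical user we find the order of the distance for all $k\ge2$, and the leading correction to the distribution function of the SINR. This correction is proportional to $\sigma^{-1}e^{-\sigma^2/\beta^2}$ and is the same for all lattices.
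\end{abstract}

\section{Introduction}
Most analytic formulas for the quality of service in cellular networks assume Poisson locations of base stations, although deployed networks are more regular. B{\l}aszczyszyn, Karray and Keeler~\cite[Theorem~3]{BKK13} justified this practice by a limit theorem. If a deterministic pattern of stations has an asymptotic density, then the propagation losses of a user converge weakly to those of a Poisson network as the log-normal shadowing becomes strong.

Their theorem leaves three questions open. {\em Which patterns} have this property? {\em How many signals} can the user measure before the difference from a Poisson network becomes visible? {\em How fast} is the convergence, in particular for the signal-to-interference-and-noise ratio (SINR)?

We answer these questions in the model of~\cite{BKK13}. Let $\sigma$ be the standard deviation of the logarithm of the shadowing, $\beta$ the path-loss exponent, and $s=2\sigma/\beta$. Convergence holds if and only if the pattern has the right logarithmic density in annuli $r<|x|\le re^{c\sqrt{\log r}}$. For every such pattern we give an asymptotic formula for the total variation distance to the limit. For the $k$ strongest signals of a lattice network it reads
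\[
2\Phi\Bigl(\tfrac12\sqrt{\log k/T_\sigma}\Bigr)-1+o(1),\qquad T_\sigma=4\sqrt{2\pi}\,s\,e^{s^2/2},
\]
uniformly in $k$, where $\Phi$ is the standard normal distribution function. We then obtain matching upper and lower bounds on the speed of convergence, and a two-term expansion of the coverage probability.

\subsubsection*{Related work}
The theorem of~\cite{BKK13} was extended to composite fading in~\cite{BKK15}, to general fading and path loss by Keeler, Ross and Xia~\cite{KRX}, to correlated shadowing in~\cite{RS}, and to signals marked by their directions in~\cite{MX}. The closest quantitative result is~\cite[Theorem~2.2]{KRX}, which compares the losses with a Poisson process of the same mean. In our model, for a window containing about $k$ signals, it gives a lower bound of order $e^{-s^2/4}/s$ and an upper bound $k$ times larger. The upper bound is informative only for $k=O(se^{s^2/4})$. It is applied to the strongest signals in~\cite{KRXB}, where the question of the admissible windows is raised.

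The general bounds of Roos~\cite{Roos99,Roos17} do better. Evaluated in our model, the bound of~\cite{Roos17} has order $e^{-s^2/4}s^{-1}\log k$. This agrees with our upper bound for $\log k\le s$, but becomes trivial when $\log k$ is of order $se^{s^2/4}$, far below the true threshold $T_\sigma$.

Second-order corrections to multivariate Poisson approximation appear in~\cite{DP,Roos99}. Han and Niles-Weed~\cite{HNW} bound a similar $\chi^2$-divergence through the spectrum of an overlap matrix like our kernel $A$. We use the classical complex Gaussian representation of Fock space~\cite{Janson}, and Le~Cam's method of proving that a likelihood ratio is asymptotically log-normal. Our criterion on the pattern is a version of the Tauberian equivalence between Gaussian means and moving averages over windows of length $\sqrt n$; see~\cite{Bingham}.

Section~\ref{s.poisson} fixes the reference model. Section~\ref{s.main} contains the main theorem, and Section~\ref{s.lattice} treats lattices. The proofs are in the Appendix.

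\section{Reference Poisson model}\label{s.poisson}
The user is at the origin, and the distance loss from $x\in\R^2$ is $(K|x|)^\beta$, with $K>0$ and $\beta>2$. For a Poisson network of intensity $\lambda>0$ without shadowing, the losses form a Poisson process with $at^{2/\beta}$ points in $(0,t]$ on average, where $a=\lambda\pi/K^2$. We always measure a loss $L$ by $aL^{2/\beta}$. This change of scale affects neither weak convergence nor total variation. It turns the reference model into the Poisson process $\Pi$ of unit rate on $(0,\infty)$.

We write $\Pi_\rho$ for a Poisson process with intensity function $\rho$. For two point processes, $d_k(N,N')$ is the total variation distance between the laws of their restrictions to $(0,k]$. It is non-decreasing in $k$.

\section{Sharp convergence results under log-normal shadowing}\label{s.main}
\subsection{Model description}
Let $\phi=\{X_i\}$ be a deterministic, locally finite subset of $\R^2$ with $0\notin\phi$. As in~\cite{BKK13}, the loss from $X_i$ is $(K(\sigma)|X_i|)^\beta/S_i$, where
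\[
S_i=e^{-\sigma^2/2+\sigma Z_i},\qquad K(\sigma)=Ke^{-\sigma^2(\beta-2)/(2\beta^2)},
\]
and the $Z_i$ are independent standard normal variables. On our scale the losses form the point process $N=\{Y_i\}$, where
\[
Y_i=x_i\,e^{s^2/2-sZ_i},\qquad x_i=\lambda\pi|X_i|^2,\qquad s=2\sigma/\beta .
\]
Let $f_i$ be the density of $Y_i$, so that $m=\sum_if_i$ is the intensity function of $N$. The hypothesis of~\cite{BKK13} is
\begin{equation}\label{e.hom}
\#\{i:|X_i|\le r\}/(\pi r^2)\to\lambda\qquad(r\to\infty).
\end{equation}
We assume it only where this is stated.

\subsection{Main result}
For $k\ge1$ define
\[
V_\sigma(k)=\frac{\log k}{T_\sigma}+\int_1^k(m(y)-1)^2\,dy,\qquad T_\sigma=4\sqrt{2\pi}\,s\,e^{s^2/2}.
\]

\begin{theorem}\label{t.main}
For any pattern $\phi$ the following are equivalent.
\begin{enumerate}
\item[(i)] $N$ converges weakly to $\Pi$ as $\sigma\to\infty$.
\item[(ii)] $d_k(N,\Pi)\to0$ as $\sigma\to\infty$, for every $k$.
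\item[(iii)] For every $c>0$,
\[
\lim_{r\to\infty}\frac1{c\sqrt{\log r}}\sum_{r<|X_i|\le r\exp(c\sqrt{\log r})}|X_i|^{-2}=2\pi\lambda .
\]
\end{enumerate}
If they hold, then
\begin{equation}\label{e.profile}
\lim_{\sigma\to\infty}\ \sup_{k\ge1}\ \Bigl|d_k(N,\Pi)-\Bigl(2\Phi\bigl(\tfrac12\sqrt{V_\sigma(k)}\bigr)-1\Bigr)\Bigr|=0 .
\end{equation}
\end{theorem}

The truncation statement of~\cite{BKK13} also has a sharp form.

\begin{corollary}\label{c.trunc}
Assume (iii), and keep only the stations with $r^-_\sigma<|X_i|<r^+_\sigma$. Their losses converge weakly to $\Pi$ if and only if
\[
\frac{\log r^-_\sigma-\sigma^2/\beta^2}{\sigma}\to-\infty\quad\text{and}\quad
\frac{\log r^+_\sigma-\sigma^2/\beta^2}{\sigma}\to+\infty .
\]
\end{corollary}

Both results are proved in Appendix~\ref{a.main}.

\begin{remark}
Condition (iii) is strictly weaker than~\eqref{e.hom}. Take a lattice of density $2\lambda$ and keep its points in the annuli $4^j\le|x|<2\cdot4^j$, $j\ge0$. Then~\eqref{e.hom} fails. The sum of $|X_i|^{-2}$ over the $j$th annulus tends to $2\pi\lambda\log4$, so (iii) holds.
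\end{remark}

\begin{remark}
The first term of $V_\sigma$ does not depend on $\phi$. Hence, {\em for every deterministic pattern}, $d_{k_\sigma}(N,\Pi)\to0$ with $k_\sigma\to\infty$ forces $\log k_\sigma=o(T_\sigma)$. Theorem~\ref{t.lattice} shows that for lattices this condition is also sufficient.
\end{remark}

Additional fading changes the threshold by a constant factor.

\begin{proposition}\label{p.fading}
Assume~\eqref{e.hom}. Multiply the $S_i$ by independent copies of a fixed variable $F>0$ with $\E F^{2/\beta}=1$, independent of the $Z_i$. Then~\eqref{e.profile} holds with the new intensity $m$, and with $T_\sigma/(\E F^{1/\beta})^4$ in place of $T_\sigma$.
\end{proposition}

\subsection{Speed of convergence}
For $k\ge2$ put
\[
\eps_\sigma(k)=\frac{e^{-s^2/4}}{s}\sqrt{\log k\cdot\min(\log k,s)} .
\]
The next result closes, in our model, the gap between the two bounds of~\cite{KRX}.

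\begin{theorem}\label{t.speed}
Assume~\eqref{e.hom}. There are $c,C,\sigma_0>0$ such that for all $\sigma\ge\sigma_0$ and $k\ge2$,
\[
c\min(1,\eps_\sigma(k))\le\inf_{\Pi'}d_k(N,\Pi')\le d_k(N,\Pi_m)\le C\min(1,\eps_\sigma(k)),
\]
where the infimum is over all Poisson processes $\Pi'$.
\end{theorem}

Proposition~\ref{p.fading} and Theorem~\ref{t.speed} are proved in Appendix~\ref{a.speed}.

\section{Lattice model revisited}\label{s.lattice}
Let $\mathbb L\subset\R^2$ be a lattice of density $\lambda$, for example the centers of a hexagonal tiling. Let $\phi=\mathbb L+z$, with $z\ne0$ in the Voronoi cell of $0$. For a {\em fixed user}, $z$ is deterministic. For the {\em typical user}, $z$ is uniform in the cell and independent of the shadowing.

\subsection{Strongest signals}
\begin{theorem}\label{t.lattice}
\begin{enumerate}
\item[(a)] For a fixed or the typical user, uniformly in $k\ge1$ as $\sigma\to\infty$,
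\[
d_k(N,\Pi)=2\Phi\Bigl(\tfrac12\sqrt{\log k/T_\sigma}\Bigr)-1+o(1).
\]
The same formula holds for the total variation distance between the vectors of the $k$ smallest points of $N$ and of $\Pi$.
\item[(b)] For the typical user there are $c,C,\sigma_0>0$ such that for all $\sigma\ge\sigma_0$ and $k\ge2$,
\[
c\min(1,\eps_\sigma(k))\le d_k(N,\Pi)\le C\min(1,\eps_\sigma(k)).
\]
\item[(c)] For a fixed user, $\chi=\lim_{x\to\infty}\bigl(\sum_{x_i\le x}x_i^{-1/2}-2\sqrt x\bigr)$ exists, and for fixed $k\ge1$,
\[
\lim_{\sigma\to\infty}s\,e^{s^2/8}\,d_k(N,\Pi)=\frac{|\chi|}{2\sqrt{2\pi}}\,\E\Bigl|\sum_{y\in\Pi,\,y\le k}y^{-1/2}-2\sqrt k\Bigr| .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{a.lattice}.

\subsection{Distribution of the SINR}
For a configuration $\omega=\{y_1<y_2<\cdots\}$ and a normalized noise power $n_0\ge0$, let
\[
\SINR(\omega)=\frac{y_1^{-\beta/2}}{n_0+\sum_{j\ge2}y_j^{-\beta/2}},\qquad H(\omega)=\Ind\{\SINR(\omega)>\theta\}.
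\]
Write $D_yH(\omega)=H(\omega\cup\{y\})-H(\omega)$ and
\[
\calC(\theta,n_0)=-\int_0^\infty\!\!\int_0^\infty\E\bigl[D_yD_{y'}H(\Pi)\bigr]\frac{dy\,dy'}{\sqrt{yy'}} .
\]

\begin{theorem}\label{t.sinr}
The function $\calC$ is bounded. For the typical user of any lattice, uniformly in $\theta>0$ and $n_0\ge0$ as $\sigma\to\infty$,
\[
\Prob\{\SINR(N)>\theta\}=\Prob\{\SINR(\Pi)>\theta\}+\frac{\beta\,e^{-\sigma^2/\beta^2}}{16\sqrt\pi\,\sigma}\bigl(\calC(\theta,n_0)+o(1)\bigr).
\]
For $\theta\ge1$,
\begin{equation}\label{e.C}
\calC(\theta,0)=\frac{4\,\Gamma(1-1/\beta)}{\Gamma(1+1/\beta)\,\Gamma(1-2/\beta)}\;\theta^{-1/\beta}\Bigl(1-\theta^{-1/\beta}\cos\frac\pi\beta\Bigr)>0 .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{a.sinr}.

\begin{remark}
The Kolmogorov distance between the hexagonal and Poisson distributions with $n_0=0$ was examined by simulation in~\cite{BKK13}. By Theorem~\ref{t.sinr}, its exact order for the infinite lattice is $\sigma^{-1}e^{-\sigma^2/\beta^2}$.
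\end{remark}

\section*{Conclusions}
For independent log-normal shadowing we have characterized the networks that look Poisson and the number of signals for which they do. Lattices attain the largest possible range, and the leading error in their coverage probability does not depend on their geometry. The results are asymptotic and give no numerical guarantee at a given $\sigma$. We have not treated correlated shadowing.

\appendix
Below, $s$ is large. Constants $c,C>0$ may depend on $\phi$ (or $\mathbb L$), $\lambda$, $\beta$ and the constants in a lemma's hypotheses, but not on $\sigma$ or $k$. The symbol $\asymp$ means two-sided bounds with such constants. We write $\|\cdot\|_p$ for moments of random variables, and $\|\cdot\|$ for $L^2$ norms of functions and kernels.

\subsection{The likelihood ratio}
Let $J$ be a bounded interval and $\frac12\le\rho\le2$ on $J$. Norms and inner products here refer to $\rho(y)dy$. We use the following facts about $\Pi_\rho$ \cite[Chapters~12 and~18]{LP}. The Wiener--It\^o integrals $I_1(b)$ and $I_2(A)$, with $A$ symmetric, are centered and orthogonal, with variances $\|b\|^2$ and $2\|A\|^2$. For bounded real $h$, the variables
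\[
\calE(h)=e^{-\langle h,1\rangle}\prod_{y\in\Pi_\rho}(1+h(y))=\sum_{n\ge0}I_n(h^{\otimes n})/n!
\]
span a dense subspace of $L^2(\Pi_\rho)$, and $\E[\calE(h)\calE(h')]=e^{\langle h,h'\rangle}$.

Let $\zeta=(\zeta'+\mathrm i\zeta'')/\sqrt2$, where $\zeta',\zeta''$ are independent isonormal Gaussian processes on $L^2(\rho)$. Then $\E[e^{\zeta(h)}\overline{e^{\zeta(h')}}]=e^{\langle h,h'\rangle}$. So $\calE(h)\mapsto e^{\zeta(h)}$ extends to a linear $L^2$ isometry $\calB$. For $A=\sum\lambda_je_j\otimes e_j$ with orthonormal $e_j$,
\[
\calB I_1(b)=\zeta(b),\qquad \calB I_2(A)=Q(A):=\sum_j\lambda_j\zeta(e_j)^2 .
\]
The map $\calB$ is multiplicative on functionals of disjoint subsets of $J$. This is clear for the $\calE(h)$, and extends by density and independence.

Put $U=\zeta(b)-\frac12Q(A)$. If $\|A\|_\op\le1/32$, then
\begin{equation}\label{e.U}
\|U\|_{24}\le C(\|b\|+\|A\|),\qquad \|e^U\|_{16}\le e^{C(\|b\|^2+\|A\|^2)} .
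\end{equation}
The first bound is the equivalence of moments for Gaussian polynomials of degree two~\cite{Janson}. The second follows by Cauchy--Schwarz from $\E e^{r\,\mathrm{Re}\,\zeta(b)}=e^{r^2\|b\|^2/4}$ and $\E e^{r\,\mathrm{Re}\,Q(A)}=\prod_j(1-r^2\lambda_j^2)^{-1/2}$.

\begin{lemma}\label{l.LR}
Consider independent points with sub-probability densities $f_i$ on $J$, such that $m=\sum f_i$ is bounded. Put
\[
v_i=f_i/\rho,\qquad b=m/\rho-1,\qquad A=\sum_iv_i\otimes v_i,\qquad\kappa=\sum_i\|v_i\|^3 .
\]
There is an absolute $c_0>0$ with the following property. If $\|A\|_\op\le c_0$, $\kappa\le1$ and $\|b\|+\|A\|\le C$, then the law of the point process has a density $\calL\in L^2$ with respect to that of $\Pi_\rho$, and
\begin{gather}
\calB\calL=G:=e^{\zeta(b)}\prod_i(1+\zeta(v_i))e^{-\zeta(v_i)},\label{e.G}\\
\|G-e^U\|_4\le C\kappa,\label{e.GU}\\
\bigl\|G-1-\zeta(b)-\tfrac12\zeta(b)^2+\tfrac12Q(A)\bigr\|_4\le C\bigl(\kappa+(\|b\|^2+\|A\|)^{3/2}\bigr).\label{e.G2}
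\end{gather}
Adding one more independent point, with any bounded density $f_0$, multiplies $\calB\calL$ by $1+\zeta(f_0/\rho)$.
\end{lemma}

\begin{IEEEproof}
Write $\zeta_i=\zeta(v_i)$, and let $G_n$ be $G$ with the product restricted to $i\le n$. Then $G_n=e^{U_n}P_n$, where
\[
U_n=\zeta(b)-\tfrac12\sum_{i\le n}\zeta_i^2,\qquad P_n=\prod_{i\le n}(1+\zeta_i)e^{-\zeta_i+\zeta_i^2/2}.
\]
With $\psi(z)=\min(|z|^2,|z|^3)$ we have $|(1+z)e^{-z+z^2/2}-1|\le e^{C\psi(z)}-1$ on $\mathbb C$. Hence $|P_n-1|\le C\Psi_ne^{C\Psi_n}$, where $\Psi_n=\sum_{i\le n}\psi(\zeta_i)$. Minkowski's inequality gives $\|\Psi_n\|_{16}\le C\kappa$.

The function $\sqrt\psi$ is $\frac32$-Lipschitz, and the Gram matrix of the $v_i$ has operator norm at most $c_0$. So $\sqrt{\Psi_n}$ is a $2\sqrt{c_0}$-Lipschitz function of a standard Gaussian vector. Gaussian concentration gives $\Prob\{\sqrt{\Psi_n}>C+r\}\le e^{-r^2/(8c_0)}$, so $\|e^{C\Psi_n}\|_{16}$ is bounded if $c_0$ is small. Therefore $\|P_n-1\|_8\le C\kappa$.

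Partial sums of $A$ have no larger norms than $A$, so~\eqref{e.U} gives $\|G_n-e^{U_n}\|_{16/3}\le C\kappa$, and $G_n$ is bounded in $L^{16/3}$. Since $\sum\|v_i\|^2\le\|m/\rho\|^2<\infty$, we have $G_n\to G$ and $U_n\to U$ almost surely. Thus $G_n\to G$ in $L^4$, and~\eqref{e.GU} holds. The bound~\eqref{e.G2} follows from~\eqref{e.U}, \eqref{e.GU} and $|e^U-1-U-U^2/2|\le|U|^3(1+|e^U|)$.

Now $G_n$ is obtained by applying $\prod_{i\le n}(1+\partial/\partial\theta_i)$ to $\exp\zeta(b+\sum_{i\le n}(\theta_i-1)v_i)$ at $\theta=0$. So $G$ lies in the range of $\calB$, and $\calL=\calB^{-1}G$ satisfies
\[
\E[\calL\,\calE(h)]=\lim_ne^{\langle h,b\rangle}\prod_{i\le n}(1+\langle h,v_i\rangle)e^{-\langle h,v_i\rangle}
=e^{-\langle h,1\rangle}\prod_i\Bigl(1+\int_Jhf_i\,dy\Bigr).
\]
The last product is the generating functional of our point process, which determines its law. Hence $\calL$ is its density. With an extra point, $(1+\zeta(f_0/\rho))G_n$ converges in $L^2$ and the same argument applies.
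\end{IEEEproof}

\subsection{The log-normal kernel}
Let $g_s$ be the centered normal density of variance $s^2$. We write
\[
t=\log y,\quad t'=\log y',\quad T=\log k,\quad u_i=\log x_i,\quad \mu=\sum_ix_i^{-1}\delta_{u_i},
\]
\[
\eta=e^{-s^2/4}/s,\qquad\eps=\eps_\sigma(k),\qquad\bar\eps=\eps+e^{-s^2/4}.
\]
Completing the square gives
\begin{equation}\label{e.f}
f_i(y)=x_i^{-1}g_s(u_i-t-s^2/2)=e^{-s^2/8}(x_iy)^{-1/2}g_s(u_i-t).
\end{equation}
Consequently
\begin{equation}\label{e.m}
m(y)=(g_s*\mu)(t+s^2/2),\qquad\int_0^\infty f_i^2\,dy\le\eta/x_i ,
\end{equation}
and, with $q=g_{s/\sqrt2}*\mu$,
\[
A(y,y'):=\sum_if_i(y)f_i(y')=A_0(y,y')\,q\Bigl(\frac{t+t'}2\Bigr),\qquad A_0(y,y')=e^{-s^2/4}\frac{g_{\sqrt2s}(t-t')}{\sqrt{yy'}} .
\]
If an interval $J$ has length $\ell$ in the variable $t$, then
\begin{equation}\label{e.A0}
\tfrac12\|A_0\Ind_{J^2}\|^2=\tfrac12e^{-s^2/2}\int(\ell-|r|)_+\,g_{\sqrt2s}(r)^2dr=\ell/T_\sigma+O(e^{-s^2/2}).
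\end{equation}
This quantity is at most $\ell/T_\sigma$, and it is $\asymp\eta^2\ell\min(\ell,s)$.

\begin{lemma}\label{l.kernel}
Suppose that all $u_i\ge-C$, and that $g_s*\mu\le C$ on $(-\infty,T]$. Then on $(0,k]^2$
\[
A\le CA_0,\qquad\|A\|_\op\le Ce^{-s^2/4},\qquad\|A\Ind_{\min(y,y')\le1}\|\le Ce^{-s^2/4}.
\]
In particular $\|A\|\le C\bar\eps$ for $k\ge2$.
\end{lemma}

\begin{IEEEproof}
We have $g_{s/\sqrt2}(r)=\sqrt2e^{-r^2/(2s^2)}g_s(r)$. So $q\le C$ on $(-\infty,T]$, and $\int_{-\infty}^0q^2\le Cs$ because $u_i\ge-C$. The operator $A_0$ is unitarily equivalent to convolution with $e^{-s^2/4}g_{\sqrt2s}$. This gives the first two bounds. If $\min(t,t')\le0$, then $(t+t')/2\le|t-t'|/2$. So the square of the third norm is at most $Ce^{-s^2/2}\int(s+|r|)g_{\sqrt2s}(r)^2dr\le Ce^{-s^2/2}$.
\end{IEEEproof}

\begin{lemma}\label{l.I2}
Let $B\in L^2(J^2)$ be symmetric, $\frac12\le\rho\le2$ and $k\ge2$.
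\begin{enumerate}
\item[(a)] If $J\subset[1,\infty)$ has logarithmic length at most $\ell$, where $\ell\ge\log2$, and $|B|\le CA_0$, then $\|I_2(B)\|_4\le C\eta\sqrt{\ell\min(\ell,s)}$.
\item[(b)] If $J\subset(0,k]$ and $|B|\le M/\sqrt{yy'}$, then $\E|I_2(B)|\le CMT$.
\item[(c)] If $[1,k]\subset J\subset(0,k]$, $|B|\le CA_0$, $\|B\|\le C\bar\eps$, and $B\ge cA_0$ on $[1,k]^2$, then $\E|I_2(B)|\asymp\eps$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) By the moment formula~\cite[Chapter~12]{LP}, $\E I_2(B)^4$ is a finite sum over loopless multigraphs with four edges and all degrees at least two. Each edge carries a factor $B$, and each vertex is integrated against $\rho\,dy$. A vertex of degree $d$ collects $y^{-d/2}dy\le dt$. The remaining edge factors are at most $C\eta$, and their integrals over one endpoint are at most $C\eta\ell'$, where $\ell'=\min(\ell,s)$. A component with $j$ edges has at most $j$ vertices. Integrating along a spanning tree bounds it by $C\eta^j\ell(\ell')^{j-1}$. There are at most two components, so each term is at most $C\eta^4(\ell\ell')^2$.

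(b) Split $J$ at $1$. The part $y,y'\le1$ contributes at most a constant times its $L^1$ norm, which is $O(M)$. The part $y,y'>1$ contributes at most a constant times its $L^2$ norm, which is $O(MT)$. By independence, the mixed part contributes at most $C\int_{y\le1}\|B(y,\cdot)\Ind_{(1,k]}\|dy\le CM\sqrt T$.

(c) The upper bound follows from (b) if $T\le s$, and from $\|B\|\le C\eps$ if $T\ge s$. The conditional expectation of $I_2(B)$ given the points in $[1,k]$ is $\xi=I_2(B\Ind_{[1,k]^2})$. By H\"older's inequality, \eqref{e.A0} and (a), $\E|I_2(B)|\ge\E|\xi|\ge\|\xi\|_2^3/\|\xi\|_4^2\ge c\eps$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{t.main} and Corollary~\ref{c.trunc}}\label{a.main}
Define $\nu_{s,w}(E)=\mu(w+sE)/s$ and $\nu_s=\nu_{s,s^2/2}$. Then $(g_1*\nu_{s,w})(z)=(g_s*\mu)(w+zs)$. By monotonicity in $c$, condition (iii) says that $\mu((w,w+c\sqrt w])\sim c\sqrt w$ as $w\to\infty$, for every $c>0$. Taking $w=s^2/2+zs$ shows that this is equivalent to vague convergence of $\nu_s$ to Lebesgue measure.

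\begin{lemma}\label{l.deconv}
Let $\nu^{(n)}$ be measures on $\R$ with $(g_1*\nu^{(n)})(z)\to1$ for $|z|<1$. Then $g_1\nu^{(n)}$ converges weakly to the standard normal law. In particular, $\nu^{(n)}$ converges vaguely to Lebesgue measure, and $(g_{1/\sqrt2}*\nu^{(n)})(0)\to1$.
\end{lemma}

\begin{IEEEproof}
The hypothesis reads $\int e^{zu}g_1(u)\nu^{(n)}(du)\to e^{z^2/2}$. Apply the continuity theorem for moment generating functions, and note that $g_{1/\sqrt2}/g_1$ is bounded and continuous.
\end{IEEEproof}

\begin{lemma}\label{l.tauber}
Each of (i) and (iii) implies (iii), $m(1)\to1$, $\sum_ix_i^{-3/2}<\infty$ and
\begin{equation}\label{e.apriori}
(g_s*\mu)(w)+s\,(|g_s'|*\mu)(w)\le C(1+\sqrt{w_+}/s),\qquad w\in\R .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Assume (i), and let $p_i=\Prob\{1<Y_i\le e\}\le1/s$. The void probability $\prod(1-p_i)$ tends to $e^{1-e}$, so $\int_1^em=\sum p_i\to e-1$. By~\eqref{e.m}, $m\ge g_1(1)\nu_s([0,1])$ on $[1,e]$. So $\nu_s([0,1])\le C$. This also holds under (iii).

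In either case $\mu([w,w+\sqrt w])\le C\sqrt w$ for large $w$. Covering by such intervals and using local finiteness gives $\mu([w,w+s])\le C(s+\sqrt{w_+})$ for all $w$ and all $s\ge1$. Summation over consecutive intervals gives~\eqref{e.apriori} and $\sum x_i^{-3/2}=\int e^{-u/2}\mu(du)<\infty$. We also get
\begin{equation}\label{e.tail}
\nu_s([j,j+1])\le C(1+|j|),\qquad j\in\mathbb Z .
\end{equation}
Under (i), the derivative bound in~\eqref{e.apriori} turns $\int_1^em\to e-1$ into $m(1)\to1$. Under (iii), $m(1)=\int g_1d\nu_s\to1$ by~\eqref{e.tail}.

It remains to deduce (iii) from (i). Fix $z$, and let $s'=\sqrt{s^2+2zs}$. The number $(g_{s'/s}*\nu_s)(z)=(g_{s'}*\mu)(s'^2/2)$ is $m(1)$ at the parameter $s'$, so it tends to $1$. Since $s'/s\to1$, \eqref{e.tail} gives $(g_1*\nu_s)(z)\to1$. Lemma~\ref{l.deconv} yields (iii).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t.main}]
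Clearly (ii) implies (i), and (i) implies (iii) by Lemma~\ref{l.tauber}. Assume (iii). The same lemma gives $V_\sigma(k)\to0$ for fixed $k$, so it suffices to prove~\eqref{e.profile}.

By passing to subsequences, we may let $k=k_\sigma$ satisfy $V:=V_\sigma(k)\to v\in[0,\infty]$. The function $V_\sigma$ is continuous and increasing, $V_\sigma(1)=0$, and $d_k$ is non-decreasing. So the case $v=\infty$ follows from the case of arbitrarily large finite $v$. Assume $v<\infty$, and take $J=(0,k]$, $\rho=1$ and $b=m-1$.

{\em Step 1: the mean.} By~\eqref{e.apriori}, $|\frac d{dt}b(e^t)|\le C(1+\sqrt{t_+})/s$. Thus $|b(e^t)|\le|b(1)|+Cs^{-1/4}$ for $|t|\le\sqrt s$. For $\sqrt s\le t\le T$, consider the interval $[t-t^{-1/2},t]$. On it, $b\circ\exp$ oscillates by at most $C/s$ and has mean square at most $\sqrt t\,e^{1-t}V$. Also $m\le C$ on $(0,1]$. Hence
\begin{equation}\label{e.step1}
\sup_{[1,k]}|b|\to0,\qquad\int_0^1b^2\to0 .
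\end{equation}
In particular Lemma~\ref{l.kernel} applies, and $\|A\|_\op\to0$. By~\eqref{e.m}, $\kappa\le\eta^{3/2}\sum x_i^{-3/2}\to0$.

{\em Step 2: the kernel.} If $s^2\le w\le T$ and $|z|<1$, then $w+zs-s^2/2\in[0,T]$. So $(g_1*\nu_{s,w})(z)\to1$ by~\eqref{e.m} and~\eqref{e.step1}, for any choice of such $w=w_s$. Lemma~\ref{l.deconv} shows that $q\to1$ uniformly on $[s^2,T]$. Therefore
\[
\|(A-A_0)\Ind_{[1,k]^2}\|^2\le\frac2{T_\sigma}\int_0^T(q-1)^2\le\frac{Cs^2+o(T)}{T_\sigma}\to0 .
\]
Together with Lemma~\ref{l.kernel}, this gives
\begin{equation}\label{e.step2}
\|A-A_0\Ind_{[1,k]^2}\|\to0 .
\end{equation}

{\em Step 3: factorization.} Let $n=\lceil s\rceil$. Cut $[1,k]$ into intervals $J_1,\dots,J_n$, on each of which $V_\sigma$ increases by $V/n$. Put
\[
b_j=b\Ind_{J_j},\qquad A_j=A_0\Ind_{J_j^2},\qquad\xi_j=I_1(b_j)-\tfrac12I_2(A_j),\qquad U_j=\calB\xi_j .
\]
The $\xi_j$ are independent and centered, and so are the $U_j$. By~\eqref{e.A0}, $\E\xi_j^2\le V/n$ and $\sum\E\xi_j^2\to v$. Subtracting the squared norms in~\eqref{e.A0} also gives $\|A_0\Ind_{[1,k]^2}-\sum A_j\|^2=O(ne^{-s^2/2})$.

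We now use $|e^U-e^{U'}|\le|U-U'|(|e^U|+|e^{U'}|)$, together with \eqref{e.U}, \eqref{e.GU}, \eqref{e.step1} and~\eqref{e.step2}. It follows that the $L^2$ distances between
\begin{equation}\label{e.three}
\calB\calL,\qquad\exp\bigl(\zeta(b)-\tfrac12Q(A_0\Ind_{[1,k]^2})\bigr),\qquad\prod_je^{U_j}
\end{equation}
tend to zero.

Next, $\|e^{U_j}-1-U_j\|_2\le C/n$ by~\eqref{e.U}, and $\E e^{U_j}=1$ because $e^{\mathrm i\theta}\zeta$ has the law of $\zeta$. So each of $\E|e^{U_j}|^2$, $\E[e^{U_j}(1+\overline{U_j})]$ and $\E|1+U_j|^2$ equals $1+\E\xi_j^2+O(n^{-3/2})$. Expanding the square and using independence gives $\|\prod e^{U_j}-\prod(1+U_j)\|_2^2=O(n^{-1/2})$. Applying $\calB^{-1}$, we obtain
\[
\Bigl\|\calL-\prod_j(1+\xi_j)\Bigr\|_2\to0 .
\]

{\em Step 4: the limit law.} Let $\ell_j$ be the logarithmic length of $J_j$. By Lemma~\ref{l.I2}(a), $\|I_2(A_j)\|_4^2\le C(1+\ell_j)/T_\sigma\le C/n$. Also $\E I_1(b_j)^4=3\|b_j\|^4+\int b_j^4$. Hence
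\[
\sum_j\E\xi_j^4\le C/n+C\sup_{[1,k]}b^2\to0 .
\]
By Lyapunov's theorem, $\sum\xi_j$ converges in law to $\sqrt vZ$, with $Z$ standard normal. Moreover $\sum\xi_j^2\to v$ and $\max|\xi_j|\to0$ in probability. So $\calL$ converges in law to $e^{\sqrt vZ-v/2}$, and
\[
d_k(N,\Pi)=\E(1-\calL)_+\to\E\bigl(1-e^{\sqrt vZ-v/2}\bigr)_+=2\Phi(\sqrt v/2)-1 .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{c.trunc}]
Let $E$ be the open interval with endpoints $(\log(\lambda\pi(r_\sigma^\pm)^2)-s^2/2)/s$. The retained stations have intensity $\bar m(y)=\int_Eg_1(z-t/s)\nu_s(dz)\le m(y)$. By (iii) and~\eqref{e.tail}, $g_1\nu_s$ converges weakly to the normal law, hence uniformly over intervals. With~\eqref{e.apriori}, this gives $\bar m(y)-\Prob\{Z\in E\}\to0$, pointwise and boundedly on each $(0,k]$.

The stated condition is equivalent to $\Prob\{Z\in E\}\to1$. If it holds, the mean number of deleted points in $(0,k]$ tends to $0$. Conversely, weak convergence forces $\int_1^e\bar m\to e-1$, as in Lemma~\ref{l.tauber}.
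\end{IEEEproof}

\subsection{Proof of Theorem~\ref{t.speed} and Proposition~\ref{p.fading}}\label{a.speed}
Under~\eqref{e.hom}, integration by parts gives $\mu((w,w+1])\to1$ as $w\to\infty$. These masses are bounded, and they vanish for very negative $w$. Comparison with Riemann sums gives $|g_s'|*\mu\le C/s$ and
\begin{equation}\label{e.H}
\sup_w|(g_\tau*\mu)(w)-\Phi(w/\tau)|\to0\qquad(\tau\to\infty).
\end{equation}
Hence $m\le2$ and $q\le2$ everywhere, $m\ge\frac12$ on $[e^{-s^2/3},\infty)$, and $q\ge\frac13$ on $[0,\infty)$.

\begin{IEEEproof}[Proof of Theorem~\ref{t.speed}]
Fix a small $\eps_0>0$. We may assume $\eps\le\eps_0$. Otherwise the upper bound is trivial, and for the lower bound we decrease $k$ until $\eps=\eps_0$.

Take $J=[e^{-s^2/3},k]$ and $\rho=m$. In Lemma~\ref{l.LR} we then have $b=0$, $\kappa\le C\eta^{3/2}$ and the kernel $B=A/(m\otimes m)$. Lemmas~\ref{l.kernel} and~\ref{l.I2}(c) give $\E|I_2(B)|\asymp\eps$, and~\eqref{e.G2} gives
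\begin{equation}\label{e.rem}
\|\calL-1+\tfrac12I_2(B)\|_2\le C\bar\eps^{3/2}\le C\bigl(\sqrt{\eps_0}+se^{-s^2/8}\bigr)\eps .
\end{equation}
So the distance on $J$ is at most $C\eps$. Each of $N$ and $\Pi_m$ has a point to the left of $J$ with probability at most $2e^{-s^2/3}=o(\eps)$. This proves the upper bound.

Let $N'$ be the union of two independent copies of $N$, each thinned with probability $\frac12$. Each $f_i$ is then replaced by two copies of $f_i/2$. The intensity is unchanged, and~\eqref{e.rem} holds for $N'$ with $B/2$ in place of $B$. Thus, if $\eps_0$ is small,
\[
d_k(N,N')\ge\tfrac18\E|I_2(B)|-C\bar\eps^{3/2}\ge c\eps .
\]
The same operation preserves the law of any Poisson process $\Pi'$. So $d_k(N',\Pi')\le2d_k(N,\Pi')$, and the triangle inequality gives $3d_k(N,\Pi')\ge c\eps$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{p.fading}]
Let $R,R'$ be independent copies of $F^{2/\beta}$. Fading replaces $f_i(y)$ by $\E[Rf_i(Ry)]$. This operation fixes constants, and has norm at most $\E\sqrt R\le1$ on $L^2(0,\infty)$. The bounds on $m$, on its derivative in $t$, and on $q$ hold on the whole line. So Step~1 above carries over, including $\kappa\to0$ and $\|A\|_\op\to0$.

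The new kernel is $\E[\sqrt{RR'}A^{R,R'}]$, where $A^{r,r'}(y,y')=\sqrt{rr'}A(ry,r'y')$. Passing from $A$ to $A^{r,r'}$ shifts the arguments of $g_{\sqrt2s}$ and $q$ by constants. Such a shift changes $g_{\sqrt2s}$ by $o(\|g_{\sqrt2s}\|)$ in $L^2$. By~\eqref{e.H}, $A^{r,r'}$ therefore satisfies~\eqref{e.step2} for fixed $r,r'$. Its squared norm on $(0,k]^2$ is at most $Ce^{-s^2/2}+C(T+\log_+r)/T_\sigma\le C(1+\log_+r)$. Dominated convergence gives~\eqref{e.step2} for the new kernel, with $(\E\sqrt R)^2A_0$ in place of $A_0$. Steps~3 and~4 apply with this replacement.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{t.lattice}}\label{a.lattice}
Give the index $0$ to the nearest station $X_0=z$. The other stations stay at a distance from the origin that is bounded below uniformly in $z$.

We use the classical estimate that a disc of radius $r\ge1$ contains $\lambda\pi r^2+O(r^{2/3})$ points of $\mathbb L$~\cite{Hlawka}. It is uniform in the center, which enters the Poisson summation formula only through factors of modulus one. Put
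\[
\Delta(x)=\#\{i\ne0:x_i\le x\}-x,\qquad\varphi(u)=e^{-u/2}\Delta(e^u).
\]
Then $|\Delta(x)|\le C\min(x,x^{1/3})$ and $|\varphi(u)|\le Ce^{-|u|/6}$, uniformly in $z$. In particular~\eqref{e.H} holds for $\phi\setminus\{z\}$, uniformly in $z$.

Let $b'=\sum_{i\ne0}f_i-1$. The expression~\eqref{e.f} integrates to $1$ over $x_i\in(0,\infty)$, so $b'$ is its integral against $d\Delta$. Integration by parts gives
\begin{equation}\label{e.bprime}
b'(y)=e^{-s^2/8}y^{-1/2}\int\varphi(u)\bigl(\tfrac12g_s-g_s'\bigr)(u-t)\,du .
\end{equation}
With Young's inequality and~\eqref{e.f}, we obtain on $(0,\infty)$
\begin{equation}\label{e.bbounds}
|b'(y)|+\sqrt{x_0}\,f_0(y)\le\frac{Ce^{-s^2/8}}{s\sqrt y},\qquad\|b'\|+\sqrt{x_0}\,\|f_0\|\le C\sqrt\eta .
\end{equation}

{\em Part (a).} For fixed $z$, \eqref{e.bbounds} gives $\int_0^\infty(m-1)^2\to0$, and Theorem~\ref{t.main} applies. For the typical user we may again assume, by monotonicity, that $T/T_\sigma$ is bounded. Let $\calL^z$ be the density given $z$. By~\eqref{e.three} and $\|b\|\to0$, $\calB\calL^z$ is within $o(1)$ of $\exp(-\frac12Q(A_0\Ind_{[1,k]^2}))$ in $L^2$. So the distance $d_k$ between the processes of any two fixed users tends to $0$. Bounded convergence in $z$ gives the formula for the typical user.

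Let $d_k^*$ be the distance between the vectors of the $k$ smallest points. Optimal couplings, used as in~\cite{KRXB}, give
\[
d_{k/2}(N,\Pi)-\Prob\{\Pi(0,k/2]\ge k\}\le d_k^*\le d_{2k+s}(N,\Pi)+\Prob\{\Pi(0,2k+s]<k\}.
\]
By Chebyshev's inequality, the two probabilities are at most $2/k$ and $2/s$. This proves the claim for $k\ge s$. For $k<s$ the upper bound is $o(1)$, which suffices.

{\em Part (b).} As before, assume $\eps\le\eps_0$. Take $J=(0,k]$ and $\rho=1$, and let $A^z$ be the kernel of $\phi\setminus\{z\}$. Apply~\eqref{e.G2} to this pattern and multiply by $1+\zeta(f_0)$. By~\eqref{e.bbounds} and Lemma~\ref{l.kernel}, we get in $L^2$
\[
\calB\calL^z=1+\zeta(f_0+b')+\zeta(f_0+\tfrac12b')\zeta(b')-\tfrac12Q(A^z)+O\bigl((1+x_0^{-1/2})\bar\eps^{3/2}\bigr).
\]
Now average over $z$. We have $\E_zx_0^{-1/2}<\infty$, since $1/|z|$ is locally integrable in the plane. We also have $\E_z(f_0+b')=0$, since the shifted lattice is stationary with intensity $\lambda$. So the density for the typical user satisfies
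\begin{equation}\label{e.typ}
\bigl\|\calL-1+\tfrac12I_2(\bar A)-I_2(W)\bigr\|_2\le C\bar\eps^{3/2},
\end{equation}
where $\bar A=\E_zA^z$, and $W$ is the symmetrization of $\E_z[(f_0+\frac12b')\otimes b']$. By~\eqref{e.bbounds},
\begin{equation}\label{e.W}
|W(y,y')|\le\frac{C\eta}{s\sqrt{yy'}},\qquad\|W\|\le C\eta .
\end{equation}
Thus $\E|I_2(W)|\le C\eps/s$: use Lemma~\ref{l.I2}(b) if $T\le s$, and the norm bound if $T\ge s$. Lemma~\ref{l.I2}(c) gives $\E|I_2(\bar A)|\asymp\eps$. The remainder is bounded as in~\eqref{e.rem}. Hence $d_k(N,\Pi)=\frac12\E|\calL-1|\asymp\eps$ if $\eps_0$ is small.

{\em Part (c).} Integration by parts shows that $\chi$ exists and equals $x_0^{-1/2}+\frac12\int\varphi$. With $b=f_0+b'$, \eqref{e.G2} gives $d_k(N,\Pi)=\frac12\E|I_1(b)|+O(e^{-s^2/4})$. By~\eqref{e.f}, \eqref{e.bprime} and dominated convergence, $se^{s^2/8}b(y)\to\chi/\sqrt{2\pi y}$ in $L^1(0,k]$. The claim follows because $\E|I_1(h)|\le2\int|h|$. \hfill$\blacksquare$

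\subsection{Proof of Theorem~\ref{t.sinr}}\label{a.sinr}
Put $\gamma=\beta/2>1$. All constants are independent of $\theta$ and $n_0$. Call a configuration {\em $\tau$-critical} if it has fewer than two points, or if raising the noise from $n_0$ to $n_0+\tau$ changes $H$.

{\em Step 1: critical configurations are rare.} Let $y_1<y_2<\cdots$ be the points of $\Pi$. Given $y_2,y_3,\dots$, the point $y_1$ is uniform on $(0,y_2)$. So $\log y_1^{-\gamma}$ has conditional density at most $1$. Consider any of the configurations $\Pi$, $\Pi\cup\{y\}$, or $\Pi\cap(0,k]$ on the event $y_2\le k$.

If $y_1$ is its smallest point, criticality means $\theta I'<y_1^{-\gamma}\le\theta(I'+\tau)$, where $I'\ge y_2^{-\gamma}$ is the noise plus interference. If $y$ is its smallest point, criticality confines $y_1^{-\gamma}$ to an interval of length at most $\tau$ in $(y_2^{-\gamma},\infty)$. Both intervals have logarithmic length at most $\tau y_2^\gamma$. So the probability of criticality is at most $2\tau\E y_2^\gamma\le C\tau$.

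Let $y'\ge\max(1,y)$. Outside an event of probability $e^{-y'}$, adding $y'$ to $\Pi$ or to $\Pi\cup\{y\}$ only raises the noise by $y'^{-\gamma}$. By symmetry,
\begin{equation}\label{e.DD}
\E|D_yD_{y'}H(\Pi)|\le C\max(1,y,y')^{-\gamma}.
\end{equation}
As $\gamma>1$, this is integrable against $(yy')^{-1/2}$. So $\calC$ is bounded.

{\em Step 2: truncation.} Let $\tau=e^{-s^2}$, and define $k$ by $k^{1-\gamma}=\tau^2$. Then $T=O(s^2)$, so the remainder in~\eqref{e.typ} is $o(\eta)$, and $\|\calL\|_2\le C$. Let $\tilde N$ agree with $N$ on $(0,k]$, and with an independent copy of $\Pi$ on $(k,\infty)$.

Both $N$ and $\tilde N$ have unit intensity. By Markov's inequality, for either process the total power of the points beyond $k$ exceeds $\tau$ with probability at most $C\tau$. By Step~1 and Cauchy--Schwarz, $N\cap(0,k]$ is $\tau$-critical with probability at most $\|\calL\|_2(C\tau+\Prob\{y_2>k\})^{1/2}\le C\sqrt\tau$. Hence
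\[
\E H(N)=\E H(\tilde N)+o(\eta)=\E[\calL H(\Pi)]+o(\eta).
\]

{\em Step 3: expansion.} The chaos expansion of $H$ gives $\E[H\,I_2(B)]=\iint B(y,y')\,\E[D_yD_{y'}H]\,dy\,dy'$ \cite[Chapter~18]{LP}. By~\eqref{e.H}, $q\to\frac12$ pointwise. With~\eqref{e.W}, this gives
\[
\eta^{-1}\sqrt{yy'}\,\bigl(\tfrac12\bar A-W\bigr)(y,y')\to\frac1{8\sqrt\pi},
\]
pointwise and boundedly. Insert~\eqref{e.typ}, and apply dominated convergence using~\eqref{e.DD}. We obtain $\E H(N)-\E H(\Pi)=\eta(\calC+o(1))/(8\sqrt\pi)$, uniformly in $\theta$ and $n_0$. This is the stated expansion.

{\em Step 4: the constant.} Let $n_0=0$ and $\theta\ge1$. Put $\alpha=2/\beta$, $p=y^{-\gamma}$, $p'=y'^{-\gamma}$ and $I=\sum_jy_j^{-\gamma}$. Now $H$ counts the points whose power exceeds $\theta$ times the sum of all the others. The Mecke formula gives
\begin{align*}
\E[D_yD_{y'}H]={}&\theta^{-\alpha}\,\E\bigl[(I+p+p')^{-\alpha}-(I+p)^{-\alpha}-(I+p')^{-\alpha}+I^{-\alpha}\bigr]\\
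&-\Prob\{\theta I<p\le\theta(I+p')\}-\Prob\{\theta I<p'\le\theta(I+p)\}.
\end{align*}
Each of the three terms has constant sign, so we may integrate them separately. We use $I^{-r}=\Gamma(r)^{-1}\int_0^\infty x^{r-1}e^{-xI}dx$ and
\[
\E e^{-xI}=e^{-\Gamma(1-\alpha)x^\alpha},\qquad
\int_0^\infty(1-e^{-xp})\frac{dy}{\sqrt y}=2\Gamma(1-\tfrac\alpha2)x^{\alpha/2},\qquad
\int_0^\infty\Ind\{p>x\}\frac{dy}{\sqrt y}=2x^{-\alpha/2}.
\]
Against $(yy')^{-1/2}$, the first term and each of the two probabilities integrate, respectively, to
\[
\frac{4\,\theta^{-\alpha}\,\Gamma(1-\alpha/2)^2}{\Gamma(1+\alpha)\,\Gamma(1-\alpha)^2}
\qquad\text{and}\qquad
\frac{2\,\theta^{-\alpha/2}\,\Gamma(1-\alpha/2)}{\Gamma(1+\alpha/2)\,\Gamma(1-\alpha)} .
\]
The identity $\Gamma(1+x)\Gamma(1-x)=\pi x/\sin\pi x$ now yields~\eqref{e.C}. \hfill$\blacksquare$

\end{document}
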